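\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,url,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
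\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[The optimal form of the Bushnell--Henniart inequality]{On the optimal form of the Bushnell--Henniart inequality for Rankin--Selberg conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the ultrametric inequality of Bushnell--Henniart and Lapid to a system of inequalities which is optimal for any number of cuspidal representations of any given degrees, and we determine exactly which matrices of Rankin--Selberg conductors occur.
We also extend the inequality to Langlands parameters of arbitrary reductive groups, where it becomes a sharp triangle inequality in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, of any characteristic, with residue field $\F_q$.
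Given irreducible representations $\pi$ of $\GL_n(F)$ and $\pi'$ of $\GL_{n'}(F)$, the \emph{Rankin--Selberg conductor} $f(\pi\times\pi')$ is the exponent of $q^{-z}$ in the local constant $\epsilon(z,\pi\times\pi',\psi)$ of \cite{JPSS}, for an unramified additive character $\psi$. We call $n$ the degree of $\pi$.
When $\pi$ and $\pi'$ are cuspidal, let $t(\pi,\pi')$ be the number of unramified characters which twist $\pi$ into $\pi'$, put $t(\pi)=t(\pi,\pi)$, and consider the normalized Swan conductor
\[
s(\pi,\pi')=\frac{f(\pi\times\pi'^\vee)+t(\pi,\pi')}{nn'}-1.
\]
Our starting point is the following result.

\begin{theorem}[\cite{BH17,Lap}] \label{thm: BH}
Any three irreducible cuspidal representations satisfy
\[
s(\pi_1,\pi_3)\le\max(s(\pi_1,\pi_2),s(\pi_2,\pi_3)).
\]
In particular, $s(\pi_1,\pi_2)\ge\max(s(\pi_1,\pi_1),s(\pi_2,\pi_2))$.
\end{theorem}

Bushnell and Henniart derived this from the conductor formula of \cite{BHK}, and its Galois counterpart from Heiermann's note \cite{Hei}.
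Lapid \cite{Lap} found a proof by harmonic analysis on a division algebra.
Bounds for non-cuspidal pairs were given in \cite{BH17b}, and symmetric and exterior squares were studied in \cite{HO}.

We address two questions. Which relations among the numbers $s(\pi_i,\pi_j)$ are missed by Theorem \ref{thm: BH}? What becomes of the theorem for other representations and other groups?

To answer the first, fix positive integers $n_1,\dots,n_k$. Consider a rooted binary tree with root $o$ and leaves $1,\dots,k$, and write $i\wedge j$ for the nearest common ancestor of $i$ and $j$ (so $i\wedge i=i$).
Label every vertex $v$ by a positive integer $d_v$ and by real numbers $x_v$, $s_v$, subject to the conditions
\begin{subequations}
\begin{gather}
\label{eq: leaf}
d_i=n_i\text{ and }x_i=0\text{ for every leaf }i,\\
\label{eq: edge}
d_u\mid d_v\ \text{ and }\ 0\le\frac{x_u-x_v}{d_v}\le s_u-s_v\le\frac{x_u-x_v}{d_u}\ \text{ if $u$ is the parent of $v$},\\
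\label{eq: root}
s_o\ge x_o,\text{ with equality if }d_o=1.
\end{gather}
\end{subequations}
Let $\cK(n_1,\dots,n_k)$ be the set of matrices $(s_{i\wedge j})_{i,j}$ obtained from all labeled trees. It is a finite union of rational polyhedral cones.

\begin{theorem} \label{thm: cone}
If $\pi_i$ are irreducible cuspidal representations of $\GL_{n_i}(F)$, $i=1,\dots,k$, then the matrix $(s(\pi_i,\pi_j))$ belongs to $\cK(n_1,\dots,n_k)$.
Conversely, for every $(s_{ij})\in\cK(n_1,\dots,n_k)$ there are such representations with
\[
0\le s(\pi_i,\pi_j)-s_{ij}<2k\quad\text{for all }i,j.
\]
\end{theorem}

Theorem \ref{thm: BH} only expresses the inequality $s_u\ge s_v$ in \eqref{eq: edge}. By the converse, $\cK(n_1,\dots,n_k)$ is the smallest closed cone containing the matrices $(s(\pi_i,\pi_j))$, so no further homogeneous inequality can be added. For $k=2$ the result reads as follows.

\begin{corollary} \label{cor: two}
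Let $s_{ij}=s(\pi_i,\pi_j)$, $i,j=1,2$, and $\lambda=\min_in_i(s_{12}-s_{ii})$. Then
\begin{equation} \label{eq: two}
\lambda\ge s_{12},\quad\text{or}\quad\lambda\ge\ell\max_j|s_{12}-s_{jj}|\ \text{ for some prime }\ell\mid\gcd(n_1,n_2).
\end{equation}
Conversely, every triple $(s_{11},s_{12},s_{22})$ of non-negative real numbers satisfying \eqref{eq: two} is within $4$, in each coordinate, of a triple arising from cuspidal representations of degrees $n_1,n_2$.
\end{corollary}

For instance, when $n_1>1$ the bound $s_{12}\ge s_{11}$ is complemented by
\[
s_{12}\ge s_{11}+\frac{s_{11}-s_{22}}{n_1-1},
\]
and if moreover $n_1$ and $n_2$ are coprime then $s_{12}\ge\frac{n_1}{n_1-1}s_{11}$.

The bounded error in Theorem \ref{thm: cone} reflects constraints of an arithmetic nature, and these too can be determined.
Let $\cR$ be the set of finite sums $c=\sum_xc_xT^x$ with exponents $x\in\Q_{\ge0}$ and coefficients $c_x\in\bar\F_q$.
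The Galois group of $\bar\F_q/\F_q$ acts on the coefficients, and we write $c\sim c'$ if $c$ and $c'$ lie in the same orbit.
Let $e(c)$ be the least common denominator of the exponents occurring in $c$, let $t(c)$ be the degree over $\F_q$ of the field generated by the coefficients, and let $n(c)=e(c)t(c)$. (All three are $1$ for $c=0$.)
Write $c_{>x}=\sum_{y>x}c_yT^y$, and similarly $c_{\ge x}$. Put
\[
\delta(c,c')=\min\{x\ge0:c_{>x}\sim c'_{>x}\},\qquad
\Phi_c(x)=x+\int_x^\infty\Big(1-\frac1{n(c_{>y})}\Big)\,dy.
\]

\begin{theorem} \label{thm: exact}
There is a bijection $c\mapsto\pi_c$ from the Galois orbits of elements of $\cR$ with non-zero constant term to the irreducible cuspidal representations of the groups $\GL_n(F)$, $n\ge1$, up to unramified twist, such that $\pi_c$ has degree $n(c)$, $t(\pi_c)=t(c)$ and
\[
s(\pi_c,\pi_{c'})=\Phi_c(\delta(c,c'))\quad\text{for all }c,c'.
\]
In particular, for given degrees the set of matrices $(f(\pi_i\times\pi_j^\vee))$ depends on $F$ only through $q$.
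\end{theorem}

There is no tameness assumption. The bijection is not canonical, and we do not claim that it respects contragredients.
Unlike the argument of \cite{Lap}, the proof uses type theory.
The function $\Phi_c$ is modeled on the structure function of \cite{BH17}, and the first half of Theorem \ref{thm: cone} is a short deduction from the known shape of that function.
The main task is to find which configurations exist. We construct them in \S\ref{sec: types}, and in \S\ref{sec: mass} we use Lapid's dimension formula for division algebras to see that none is missing.
Parameters of a similar kind go back to Howe \cite{How} in the tame case and to Zink \cite{Zin} for division algebras. Related computations of degrees and counts of discrete series are in \cite{CMS,BH07}.

We turn to the second question. Let $H$ be a complex reductive group, not necessarily connected, such as a finite form of an $L$-group. Let $\phi:W_F\times\SL_2(\C)\rightarrow H$ be a parameter, that is, a homomorphism which is algebraic on $\SL_2(\C)$, and smooth with semisimple values on the Weil group $W_F$.
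For an algebraic representation $r$ of $H$, normalize the Swan and Artin conductors of $r\circ\phi$ by
\[
s(r)=\frac{\sw(r\circ\phi)}{\dim r},\qquad\eta(r)=\frac{f(r\circ\phi)}{\dim r}.
\]

\begin{theorem} \label{thm: groups}
Let $r_1,r_2,r_3$ be irreducible representations of $H$ with $r_3\subset r_1\otimes r_2$.
\begin{enumerate}
\item For every $\phi$ we have $s(r_3)\le s(r_1)+s(r_2)$ and $\eta(r_3)\le\eta(r_1)+\eta(r_2)$.
\item Assume that $\phi$ has no non-zero fixed vector in any non-trivial irreducible representation of $H$ which occurs in $r_i\otimes r_i^\vee$ for at least two indices $i$. Then
\[
s(r_3)\le\max(s(r_1),s(r_2)).
\]
The same holds for $\eta$ if in addition $\phi$ is trivial on $\SL_2(\C)$.
\end{enumerate}
\end{theorem}

For Rankin--Selberg products, the assumption of the second part says exactly that the three representations are essentially square-integrable. Thus, through the local Langlands correspondence, Theorem \ref{thm: groups} contains Theorem \ref{thm: BH} and its division algebra version.
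The first part is sharp. In particular, the unrestricted extension of the ultrametric inequality to other groups is false, even for cuspidal parameters. All this is proved in \S\ref{sec: groups}, which is independent of the other sections.

Throughout, $\cR_+$ denotes the set of elements of $\cR$ with zero constant term, and $\nu_j(Q)$ is the number of monic irreducible polynomials $P\ne X$ of degree $j$ in $\F_Q[X]$. Thus $\sum_{j\mid m}j\nu_j(Q)=Q^m-1$, and $\nu_j(Q)$ is also the number of irreducible cuspidal representations of $\GL_j(\F_Q)$.

\section{Simple characters} \label{sec: types}

We use the language of \cite{BK}. If $\fa$ is a hereditary order in a matrix algebra over $F$, we write $\fp$ for its radical and $e(\fa)$ for its period.
A simple stratum $[\fa,h,0,\beta]$ gives groups $H^m(\beta,\fa)$, $m\ge1$, and a set $\cC(\fa,0,\beta)$ of simple characters of $H^1(\beta,\fa)$.
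We allow $\beta=0$ and $h=0$, in which case $H^m(0,\fa)=1+\fp^m$ and the only simple character is the trivial one.
As usual, $\psi_z(1+y)=\psi_F(\tr(zy))$ for a fixed character $\psi_F$ of $F$ of level one.

Let $\cE$ be the set of endo-classes of simple characters \cite{BH96}, $\zero$ the trivial endo-class, and $\Theta(\pi)$ the endo-class of a cuspidal representation $\pi$.
Suppose that $\Theta\in\cE$ is realized in $\cC(\fa,0,\beta)$. Its \emph{level} is $h/e(\fa)$.
For $0\le x<h/e(\fa)$, let $m=\lfloor xe(\fa)\rfloor$ and choose a simple stratum $[\fa,h,m,\gamma]$ equivalent to $[\fa,h,m,\beta]$. Denote by $e_\Theta(x)$ and $t_\Theta(x)$ the ramification index and the residue degree of $F[\gamma]/F$.
For $x\ge h/e(\fa)$ put $e_\Theta(x)=t_\Theta(x)=1$. These functions depend only on $\Theta$. Set
\[
n_\Theta(x)=e_\Theta(x)t_\Theta(x),\qquad\Phi_\Theta(x)=x+\int_x^\infty\Big(1-\frac1{n_\Theta(y)}\Big)\,dy.
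\]
The latter is the structure function of \cite[\S4.4]{BH17}.
Finally, realize $\Theta,\Theta'$ by $\theta\in\cC(\fa,0,\beta)$ and $\theta'\in\cC(\fa,0,\beta')$ on the same order. Put $\A(\Theta,\Theta')=m/e(\fa)$, where $m\ge0$ is minimal such that the restrictions of $\theta$ to $H^{m+1}(\beta,\fa)$ and of $\theta'$ to $H^{m+1}(\beta',\fa)$ intertwine.

The next two propositions collect the known results that we need.

\begin{proposition} \label{prop: endo}
\begin{enumerate}
\item \cite[\S5.1]{BH17} The function $\A$ is a well-defined ultrametric on $\cE$, and $\A(\Theta,\zero)$ is the level of $\Theta$.
\item \cite[(3.5.1), (3.5.11)]{BK} If $x\ge\A(\Theta,\Theta')$ then $e_\Theta(x)=e_{\Theta'}(x)$ and $t_\Theta(x)=t_{\Theta'}(x)$.
\item \cite[Theorem 6.5]{BHK}, \cite[Proposition B]{BH17} If $\Theta(\pi)=\Theta$ and $\Theta(\pi')=\Theta'$ then $s(\pi,\pi')=\Phi_\Theta(\A(\Theta,\Theta'))$.
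\item \cite[\S\S6.2, 8.4]{BK} If $\Theta(\pi)=\Theta$ then $\pi$ has degree $jn_\Theta(0)$ for some integer $j\ge1$, and $t(\pi)=jt_\Theta(0)$. For given $\Theta$ and $j$, the number of such $\pi$ up to unramified twist is $\nu_j(q^{t_\Theta(0)})$.
\end{enumerate}
\end{proposition}

For the second, let $m\ge1$ and suppose that either $[\fa,h,m,\gamma]$ is a simple stratum or $\gamma=0$.
Let $E=F[\gamma]$, let $B$ be the centralizer of $E$, and let $\fb=\fa\cap B$. Let $\cor$ be a tame corestriction relative to $E/F$ (the identity if $\gamma=0$). It maps $\fp^{-m}$ onto $\fp^{-m}\cap B$.

\begin{proposition} \label{prop: refine}
Let $\theta\in\cC(\fa,0,\gamma)$, and let $z\in\fp^{-m}$ be such that $[\fb,m,m-1,\cor z]$ is a simple stratum in $B$.
\begin{enumerate}
\item \cite[(2.2.8)]{BK} There is a simple stratum $[\fa,\max(h,m),m-1,\beta]$ with $\beta\equiv\gamma+z\pmod{\fp^{1-m}}$. The fields $F[\beta]$ and $E[\cor z]$ have the same ramification index and residue degree over $F$.
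\item \cite[\S\S3.1--3.3]{BK} We have $H^m(\beta,\fa)=H^m(\gamma,\fa)$, and the character $\theta\psi_z$ of this group extends to an element of $\cC(\fa,0,\beta)$.
\item \cite[\S9]{SS}, \cite[Proposition 5.21]{Sko} Let $z'$ be either $0$ or another element as above. If the characters $\theta\psi_z$ and $\theta\psi_{z'}$ of $H^m(\gamma,\fa)$ intertwine, then $[\fb,m,m-1,\cor z]$ and $[\fb,m,m-1,\cor z']$ intertwine in $B^*$. In particular, these strata have the same characteristic polynomial.
\end{enumerate}
\end{proposition}

(For $\gamma=0$ one takes $\beta=z$, and these are the basic properties of minimal strata.)
We use this to construct endo-classes at a prescribed distance from a given one. The result is a quantitative version of the density lemma of \cite{BH17}.

\begin{lemma} \label{lem: branch}
Let $\Theta\in\cE$ and $x\in\Q_{>0}$. Assume that $\Theta=\zero$ or that the level of $\Theta$ exceeds $x$, and that $e_\Theta$, $t_\Theta$ are constant on $[0,x]$, with values $e$, $t$. Let $e'$ be the least common multiple of $e$ and the denominator of $x$.
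Then there are endo-classes $\Theta_P$, indexed by the monic irreducible polynomials $P\ne X$ in $\F_{q^t}[X]$, such that
\begin{enumerate}
\item $e_{\Theta_P}=e'$ and $t_{\Theta_P}=t\deg P$ on $[0,x)$,
\item $\A(\Theta_P,\Theta)=x$, and $\A(\Theta_P,\Theta_{P'})=x$ for $P\ne P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the element of a simple stratum on which $\Theta$ is realized ($\gamma=0$ if $\Theta=\zero$). Let $E=F[\gamma]$, with uniformizer $\varpi$ and residue field $\F_{q^t}$. Put $e_1=e'/e$ and $m=e'x$. Then $e_1$ is the denominator of $ex=m/e_1$, so $\gcd(m,e_1)=1$.

Fix $j\ge1$. Take an $E$-vector space $V$ of dimension $e_1j$ and a principal order $\fb$ of period $e_1$ in $B=\End_E(V)$. The same lattice chain defines an order $\fa$ of period $e'$ in $\End_F(V)$. Realize $\Theta$ by $\theta\in\cC(\fa,0,\gamma)$.
If $\gamma\ne0$, our assumptions say that $m<h$ and that $[\fa,h,m,\gamma]$ is equivalent to a simple stratum whose field has degree $[E:F]$. Hence it is itself simple, by \cite[(2.4.1)]{BK}.

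Let $P$ have degree $j$. Let $\zeta$ be the Teichm\"uller lift of a root of $P$, and choose $\xi$ with $\xi^{e_1}=\zeta\varpi^{-m}$.
The extension $E[\xi]/E$ has ramification index $e_1$ and residue degree $j$, and $\xi$ is minimal over $E$.
Identify $E[\xi]$ with $V$ so that its fractional ideals form the lattice chain of $\fb$. Then $[\fb,m,m-1,\xi]$ is a simple stratum. Its characteristic polynomial, which is that of the reduction of $\varpi^m\xi^{e_1}$, is a power of $P$.

Choose $z\in\fp^{-m}$ with $\cor z=\xi$. Let $\beta$ be as in Proposition \ref{prop: refine}, and let $\Theta_P$ be the endo-class of some $\theta_P\in\cC(\fa,0,\beta)$ which equals $\theta\psi_z$ on $H^m(\gamma,\fa)$.
The stratum defined by $\beta$ with third entry $m-1$ is simple, hence so are those with third entry $0,\dots,m-1$. This gives (1).

The character $\theta$ and the characters $\theta_P$ with $\deg P=j$ all agree on $H^{m+1}(\gamma,\fa)$.
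By the last part of Proposition \ref{prop: refine}, no two of them intertwine on $H^m(\gamma,\fa)$. (The polynomial corresponding to $\theta$ is a power of $X$.) Their mutual distances are therefore $m/e'=x$.
Finally, if $\deg P\ne\deg P'$ then $\A(\Theta_P,\Theta_{P'})\le x$ by the ultrametric inequality. Equality holds by Proposition \ref{prop: endo}(2), since $t_{\Theta_P}$ and $t_{\Theta_{P'}}$ differ at every point of $[0,x)$.
\end{proof}

\begin{corollary} \label{cor: embed}
There is an injection $c\mapsto\Theta_c$ from $\cR_+/\!\sim$ to $\cE$ such that $\Theta_0=\zero$ and
\begin{subequations}
\begin{gather}
\label{eq: inv}
e_{\Theta_c}(y)=e(c_{>y}),\quad t_{\Theta_c}(y)=t(c_{>y}),\quad y\ge0,\\
\label{eq: isom}
\A(\Theta_c,\Theta_{c'})=\delta(c,c').
\end{gather}
\end{subequations}
In particular, $\Phi_{\Theta_c}=\Phi_c$.
\end{corollary}

\begin{proof}
We define $\Theta_c$ by induction on the number of terms of $c$, in such a way that \eqref{eq: inv} holds and, for $c\ne0$, the level of $\Theta_c$ is the largest exponent of $c$.
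Suppose that $\Theta_b$ is defined, and fix the representative $b$ of its orbit. Let $x\in\Q_{>0}$ be smaller than all the exponents of $b$.
The orbits of the elements $c=b+\zeta T^x$, $\zeta\ne0$, are classified by the minimal polynomial $P$ of $\zeta$ over $\F_{q^{t(b)}}$.
Apply Lemma \ref{lem: branch} to $\Theta_b$ and $x$, and put $\Theta_c=(\Theta_b)_P$.
Then \eqref{eq: inv} holds for $y<x$ by the lemma, and for $y\ge x$ by Proposition \ref{prop: endo}(2). The assertion about the level follows from $\A(\Theta_c,\Theta_b)=x$.

Let $c\not\sim c'$ and $x=\delta(c,c')>0$. Then $c_{>x}\sim c'_{>x}$ but $c_{\ge x}\not\sim c'_{\ge x}$, so $\A(\Theta_{c_{\ge x}},\Theta_{c'_{\ge x}})=x$ by the lemma.
By construction $\A(\Theta_c,\Theta_{c_{\ge x}})<x$, and likewise for $c'$. This proves \eqref{eq: isom} and the injectivity.
\end{proof}

\section{A mass formula} \label{sec: mass}

We show that the map of Corollary \ref{cor: embed} is onto by comparing total masses.
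Fix integers $N\ge1$ and $L\ge0$. Let $\cE(N,L)$ be the set of endo-classes $\Theta$ of level at most $L$ with $n_\Theta(0)\mid N$, and give them the positive weights
\[
w(\Theta)=\frac{t_\Theta(0)\,q^{N^2\Phi_\Theta(0)}}{1-q^{-N/e_\Theta(0)}}.
\]

\begin{lemma} \label{lem: mass}
We have $\sum_{\Theta\in\cE(N,L)}w(\Theta)=q^{N^2L}/(1-q^{-N})$.
\end{lemma}

\begin{proof}
Let $D$ be a central division algebra of degree $N$ over $F$, with unit group $\OO_D^*$ and principal congruence subgroups $U_m$.
The Jacquet--Langlands correspondence matches the irreducible representations $\tau$ of $D^*$ with the generalized Steinberg representations $\St(\pi,N/n)$, where $\pi$ is cuspidal of degree $n\mid N$.
It respects unramified twists and levels. Thus, $\tau$ is trivial on $U_{NL+1}$ if and only if $\Theta(\pi)\in\cE(N,L)$, and the restriction of $\tau$ to $\OO_D^*$ is a sum of $t(\pi)$ inequivalent irreducible representations of the same dimension.
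Every irreducible representation of $\OO_D^*$ occurs in exactly one $\tau$ up to unramified twist. Summing over the $\tau$ which are trivial on $U_{NL+1}$, up to unramified twist, we obtain
\begin{equation} \label{eq: regular}
\sum_\tau\frac{(\dim\tau)^2}{t(\pi)}=[\OO_D^*:U_{NL+1}]=(q^N-1)q^{N^2L}.
\end{equation}

Let $\Theta=\Theta(\pi)$ and $Q=q^{Nt(\pi)/n}=q^{N/e_\Theta(0)}$. By \cite[\S\S4--5]{Lap},
\[
\dim\tau=(1-q^{-N})\,q^{-\binom N2}\,q^{f/2}\,\frac{t(\pi)}{1-Q^{-1}},
\]
where $f=N^2(1+s(\pi,\pi))-Nt(\pi)/n$ is the Rankin--Selberg conductor of $\St(\pi,N/n)$ with its contragredient. Since $s(\pi,\pi)=\Phi_\Theta(0)$, this gives
\[
\frac{(\dim\tau)^2}{t(\pi)}=q^N(1-q^{-N})^2\cdot\frac{t(\pi)\,Q\,q^{N^2\Phi_\Theta(0)}}{(Q-1)^2}.
\]
By Proposition \ref{prop: endo}(4), the sum of $t(\pi)$ over the classes with a given endo-class $\Theta$ is
\[
\sum_{j\mid N/n_\Theta(0)}jt_\Theta(0)\,\nu_j(q^{t_\Theta(0)})=t_\Theta(0)(Q-1).
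\]
Hence $\Theta$ contributes $q^N(1-q^{-N})^2w(\Theta)$ to \eqref{eq: regular}, and the lemma follows.
\end{proof}

Next we compute the mass of the image. Let $b\in\cR_+$ and $x\ge0$ satisfy
\begin{equation} \label{eq: bx}
n(b)\mid N,\qquad b=b_{>x},\qquad x\in\tfrac{t(b)}N\Z.
\end{equation}
Let $W(b,x)$ be the sum of $w(\Theta_c)$ over the orbits of $c\in\cR_+$ with $n(c)\mid N$ and $c_{>x}\sim b$.

\begin{lemma} \label{lem: model}
We have
\[
W(b,x)=\frac{t(b)\,q^{N^2\Phi_b(x)}}{1-q^{-N/e(b)}}.
\]
\end{lemma}

\begin{proof}
We use induction on the integer $Nx$. For $x=0$ this is the definition of $w(\Theta_b)$.

Let $x>0$, and sort the orbits of $c$ according to the orbit of $c_{\ge x}$. The latter is represented by $b'=b+\zeta T^x$, where $n(b')\mid N$ and $\zeta\in\bar\F_q$ is determined up to conjugacy over $\F_{q^{t(b)}}$.
If $n(c)\mid N$, all the exponents of $c$ lie in $\frac{t(c)}N\Z$. Applying this to $b'$ when $\zeta\ne0$, we see that $x\in\frac{t(b')}N\Z$ in all cases. Thus $b'$ and $x'=x-t(b')/N\ge0$ satisfy \eqref{eq: bx}.
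Moreover, if $c_{\ge x}\sim b'$ then $t(b')\mid t(c)$, so $c$ has no exponent strictly between $x'$ and $x$. Therefore
\[
W(b,x)=\sum_{b'}W(b',x').
\]
Now $\Phi_{b'}(x)=\Phi_b(x)$, and $\Phi_{b'}$ has slope $1/n(b')$ on $[x',x]$. Hence $N^2\Phi_{b'}(x')=N^2\Phi_b(x)-N/e(b')$, and the induction hypothesis gives
\[
W(b',x')=q^{N^2\Phi_b(x)}\,\frac{t(b')}{q^{N/e(b')}-1}.
\]
For $\zeta\ne0$ the integer $e'=e(b')$ is independent of $\zeta$ and divides $N/t(b)$. The condition $n(b')\mid N$ means that $\zeta\in\F_{q^{N/e'}}$, and $t(b')/t(b)$ is the number of conjugates of $\zeta$ over $\F_{q^{t(b)}}$. So the sum of $t(b')$ over these $b'$ is $t(b)(q^{N/e'}-1)$. Adding the term $\zeta=0$, we get
\[
W(b,x)=t(b)\,q^{N^2\Phi_b(x)}\Big(1+\frac1{q^{N/e(b)}-1}\Big),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: exact}]
By Corollary \ref{cor: embed}, the endo-classes counted in $W(0,L)$ are distinct elements of $\cE(N,L)$. By Lemmas \ref{lem: mass} and \ref{lem: model}, they carry all of its mass, so they exhaust it.
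As $N$ and $L$ are arbitrary, $b\mapsto\Theta_b$ is a bijection from $\cR_+/\!\sim$ onto $\cE$.

Fix $b\in\cR_+$ and $j\ge1$. The elements $c=b+\zeta$ with $\zeta\in\bar\F_q^*$ and $t(c)=jt(b)$ fall into $\nu_j(q^{t(b)})$ orbits.
By Proposition \ref{prop: endo}(4), this is also the number of cuspidal representations of degree $jn(b)$ and endo-class $\Theta_b$, up to unramified twist. Choose any bijection $c\mapsto\pi_c$ between these two sets.
Then $\pi_c$ has degree $n(c)$ and $t(\pi_c)=t(c)$. Since $\Phi_c$ and $\delta(c,c')$ do not involve the constant terms, the formula for $s(\pi_c,\pi_{c'})$ follows from Proposition \ref{prop: endo}(3) and Corollary \ref{cor: embed}.
For the last assertion, note that $t(\pi_c,\pi_{c'})$ is $t(c)$ if $c\sim c'$ and $0$ otherwise.
\end{proof}

\begin{remark}
Theorem \ref{thm: exact} also determines the conductor matrices of arbitrary irreducible representations. Indeed, $f$ is additive over the essentially square-integrable representations in the Langlands data, and
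\[
f(\St(\pi,a)\times\St(\pi',a')^\vee)=aa'nn'(1+s(\pi,\pi'))-\min(a,a')\,t(\pi,\pi').
\]
Similarly, for a division algebra of degree $N$ the invariant $\tilde f$ of \cite{Lap} is $N^2(1+s(\pi,\pi'))$. So Theorems \ref{thm: cone} and \ref{thm: exact}, for degrees dividing $N$, sharpen the inequality of \cite{Lap} in its original setting.
\end{remark}

\section{The cone of conductors}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
Write $\pi_i=\pi_{c^i}$, up to unramified twist. The function $\delta$ satisfies the ultrametric inequality and vanishes on the diagonal. Hence there is a rooted binary tree with leaves $1,\dots,k$ and numbers $x_v$, weakly increasing towards the root, such that $\delta(c^i,c^j)=x_{i\wedge j}$.
For a vertex $v$, choose a leaf $i$ at or below $v$ and put $s_v=\Phi_{c^i}(x_v)$. Put $d_v=n(c^i_{>x_v})$ if $v$ is not a leaf, and $d_i=n_i$. The choice of $i$ is immaterial, and $s(\pi_i,\pi_j)=s_{i\wedge j}$ by Theorem \ref{thm: exact}.

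If $y\le y'$ then $n(c^i_{>y'})$ divides $n(c^i_{>y})$, which divides $n_i$. So if $u$ is the parent of $v$, then $d_u\mid d_v$ and the slopes of $\Phi_{c^i}$ on $[x_v,x_u]$ lie between $1/d_v$ and $1/d_u$. This is \eqref{eq: edge}. The integrand in the definition of $\Phi_{c^i}(x_o)$ is non-negative and vanishes if $d_o=1$. This is \eqref{eq: root}.

Conversely, take a labeled tree. Write $w\succeq v$ if $w$ is $v$ or an ancestor of $v$. Let $d_v^+=d_u$ if $v$ has parent $u$, and let $d_o^+=1$.
By \eqref{eq: edge} and \eqref{eq: root} there are numbers $y_v\in[x_v,x_u]$ for $v\ne o$, and $y_o\ge x_o$, such that
\[
s_u-s_v=\frac{y_v-x_v}{d_v}+\frac{x_u-y_v}{d_u},\qquad s_o=\frac{x_o}{d_o}+\Big(1-\frac1{d_o}\Big)y_o.
\]
By descending induction from the root,
\begin{equation} \label{eq: convex}
s_v=\frac{x_v}{d_v}+\sum_{w\succeq v}\Big(\frac1{d_w^+}-\frac1{d_w}\Big)y_w.
\end{equation}
The coefficients on the right are non-negative and add up to $1$.

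Let $k_v$ be the number of leaves at or below $v$, and put
\[
x_v'=\lceil x_v\rceil+2k_v-2,\qquad y_v'=\lceil y_v\rceil+2k_v-1.
\]
Then $x'_i=0$ for each leaf, $x'_v<y'_v$, and $y'_v<x'_u$ if $u$ is the parent of $v$. The differences $x'_v-x_v$ and $y'_v-y_v$ lie in $[0,2k)$.
Choose $\zeta_v\in\bar\F_q^*$ of degree $d_v$ over $\F_q$. If $v$ is not a leaf, let $\epsilon_v(i)$ be $0$ for the leaves $i$ on one of the two branches below $v$, and $1$ for those on the other. Define
\[
c^i=1+\sum_{v\succeq i}\zeta_vT^{y'_v}+\sum_{v\succeq i,\ v\ne i}\epsilon_v(i)T^{x'_v}.
\]
The exponents are distinct integers and every $d_v$ with $v\succeq i$ divides $d_i$, so $n(c^i)=n_i$.
Let $v=i\wedge j$. The elements $c^i$ and $c^j$ agree in exponents greater than $x'_v$, and if $i\ne j$ their coefficients at $x_v'$ are $0$ and $1$ in some order. Thus $\delta(c^i,c^j)=x'_v$.
For $y\ge x'_v$ we have
\[
1-\frac1{n(c^i_{>y})}=\sum_{w\succeq v,\ y'_w>y}\Big(\frac1{d_w^+}-\frac1{d_w}\Big).
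\]
Integrating, we find that $s(\pi_{c^i},\pi_{c^j})=\Phi_{c^i}(x'_v)$ is the right-hand side of \eqref{eq: convex} with $x'_v,y'_w$ in place of $x_v,y_w$. It therefore lies in $[s_v,s_v+2k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: two}]
A triple defines an element of $\cK(n_1,n_2)$ if and only if there are $d\mid\gcd(n_1,n_2)$ and $x\in[0,s_{12}]$, with $x=s_{12}$ if $d=1$, such that
\[
d\max_j(s_{12}-s_{jj})\le x\le\lambda.
\]
If $d=1$ this gives the first alternative of \eqref{eq: two}. If $d>1$ it gives the second for any prime $\ell\mid d$, because $\lambda\ge0$.
Conversely, if a non-negative triple satisfies the first alternative, take $d=1$ and $x=s_{12}$. If it satisfies only the second, take $d=\ell$ and $x=\lambda$.
\end{proof}

\section{Other reductive groups} \label{sec: groups}

Let $(r_i,V_i)$, $i=1,2,3$, be irreducible representations of $H$ with $V_3\subset V_1\otimes V_2$. For a subgroup $\Gamma$ of $H$ put
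\[
\alpha_i=\alpha_i(\Gamma)=\frac{\dim V_i^\Gamma}{\dim V_i}.
\]
The first part of the next lemma is in the spirit of the lower bounds for the slice rank of semistable tensors \cite{BCC,Der}. The second part takes the place of the Clifford theory used in \cite{Hei,Lap}.

\begin{lemma} \label{lem: fixed}
\begin{enumerate}
\item For any $\Gamma$ we have $1-\alpha_3\le(1-\alpha_1)+(1-\alpha_2)$.
\item If $\phi$ satisfies the assumption of Theorem \ref{thm: groups}(2), and $\Gamma$ is finite and normalized by the image of $\phi$, then $\alpha_1\alpha_2=\alpha_1\alpha_3=\alpha_2\alpha_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose inner products on $V_1$ and $V_2$ which are invariant under a maximal compact subgroup of $H$. Let $\iota:V_3\rightarrow V_1\otimes V_2$ be the inclusion and $\iota^*$ the orthogonal projection onto $V_3$. By Zariski density, $\iota^*$ is $H$-equivariant. For $A_i\in\End(V_i)$ define
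\[
\omega(A_1,A_2,A_3)=\frac{\tr\big(A_3\,\iota^*(A_1\otimes A_2)\iota\big)}{\dim V_3}.
\]
This trilinear form is $H$-invariant, it is non-negative on positive semi-definite operators, and $\omega(1,1,1)=1$.
By Schur's lemma, if two of the arguments are $1$ and the remaining one is $A_i$, its value is $\tr A_i/\dim V_i$.

For the first part, let $P_i$ be the orthogonal projection onto $V_i^\Gamma$. Since $\iota^*$ maps $V_1^\Gamma\otimes V_2^\Gamma$ into $V_3^\Gamma$, we have $\omega(P_1,P_2,1-P_3)=0$. By positivity,
\begin{align*}
1-\alpha_3&=\omega(1-P_1,1,1-P_3)+\omega(P_1,1-P_2,1-P_3)\\
&\le\omega(1-P_1,1,1)+\omega(1,1-P_2,1)=(1-\alpha_1)+(1-\alpha_2).
\end{align*}

For the second part, let instead $P_i$ and $P$ be the operators of averaging over $\Gamma$ on $V_i$ and on $V_1\otimes V_2$. Then $P_3\iota^*=\iota^*P$ and $P(P_1\otimes1)=P_1\otimes P_2=P(1\otimes P_2)$. Hence
\begin{equation} \label{eq: pairs}
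\omega(P_1,P_2,1)=\omega(P_1,1,P_3)=\omega(1,P_2,P_3).
\end{equation}
The operator $P_i-\alpha_i$ is fixed by the image of $\phi$, and so is each of its $H$-isotypic components in $\End(V_i)$. Its trivial component vanishes because its trace is zero. By assumption, so do its components of any other type which occurs in $\End(V_j)$ for some $j\ne i$.
As $\End(V_j)$ is self-dual, $P_i-\alpha_i$ is therefore orthogonal to $\End(V_j)$ under every $H$-invariant bilinear pairing. Applying this to the pairings obtained from $\omega$ by setting one argument equal to $1$, we see that the three terms of \eqref{eq: pairs} are $\alpha_1\alpha_2$, $\alpha_1\alpha_3$ and $\alpha_2\alpha_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: groups}]
Let $W_F^x$, $x\ge0$, be the ramification groups in the upper numbering, and let $U$ be the upper unitriangular subgroup of $\SL_2(\C)$. For any representation $(r,V)$ of $H$ we have (see \cite{Ser,Tat})
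\[
\sw(r\circ\phi)=\int_0^\infty\codim V^{\phi(W_F^x)}\,dx,\qquad f(r\circ\phi)=\sw(r\circ\phi)+\codim V^{\phi(W_F^0\times U)}.
\]
The first part follows by applying Lemma \ref{lem: fixed}(1) to the groups in these formulas.

For the second, put $\alpha_i(x)=\alpha_i(\phi(W_F^x))$. The groups $\phi(W_F^x)$ are finite and normal in the image of $\phi$, so $\alpha_1(x)\alpha_2(x)=\alpha_1(x)\alpha_3(x)$.
The functions $\alpha_i$ are non-decreasing, so their zero sets are nested. Interchanging $r_1$ and $r_2$ if necessary, we may assume that $\alpha_2(x)>0$ implies $\alpha_1(x)>0$.
Then $\alpha_3(x)=\alpha_2(x)$ whenever $\alpha_2(x)>0$, and thus $\alpha_3(x)\ge\alpha_2(x)$ for all $x\ge0$. Integration gives $s(r_3)\le s(r_2)$. If $\phi$ is trivial on $\SL_2(\C)$, we add the inequality for $x=0$ and get $\eta(r_3)\le\eta(r_2)$.
\end{proof}

To recover Theorem \ref{thm: BH}, let $H=\prod_{i=1}^3\GL(M_i)$ with $M_i=\C^{n_i}$, let $\phi=(\phi_1,\phi_2,\phi_3)$, and take
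\begin{equation} \label{eq: RS}
V_1=M_1\otimes M_2^\vee,\qquad V_2=M_2\otimes M_3^\vee,\qquad V_3=M_1\otimes M_3^\vee.
\end{equation}
The non-trivial constituents shared by two of the $\End(V_i)$ are the $\mathfrak{sl}(M_i)$ with $n_i>1$. These have no non-zero fixed vectors exactly when each $\phi_i$ is irreducible, that is, when it is the parameter of an essentially square-integrable representation.

Here are two consequences of a different kind. Recall that a parameter with values in a semisimple group is discrete if its centralizer is finite.

\begin{corollary}
\begin{enumerate}
\item If $H$ is connected and almost simple, then $\eta(r)\ge\frac12\eta(\Ad)$ and $s(r)\ge\frac12s(\Ad)$ for every parameter and every non-trivial irreducible $r$.
\item Let $\phi$ be a discrete parameter with values in $\operatorname{Spin}_8(\C)$. Among the Swan conductors of $\phi$ in the standard and the two half-spin representations, the two largest are equal.
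\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, $\Ad\subset r\otimes r^\vee$, and $r$ and $r^\vee$ have the same conductors.
For the second, each of the three representations $r_i$ occurs in the tensor product of the other two. Moreover $r_i\otimes r_i^\vee$ is the sum of the trivial representation, $\Ad$, and an irreducible representation of dimension $35$, and the last ones are inequivalent for different $i$. So the assumption of Theorem \ref{thm: groups}(2) concerns only $\Ad$, for which it amounts to discreteness.
\end{proof}

We conclude with the sharpness of Theorem \ref{thm: groups}(1).
In \eqref{eq: RS}, let $\phi_1$ be the trivial character, $\phi_3$ a wildly ramified character, and $\phi_2=\phi_1^{\oplus a}\oplus\phi_3^{\oplus b}$. Then
\[
s(r_1)=\frac b{a+b}\,s(r_3),\qquad s(r_2)=\frac a{a+b}\,s(r_3),
\]
and similarly for $\eta$. Thus equality occurs for every rational ratio of the two summands.

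Nor can the bound be improved by a constant factor for cuspidal parameters, meaning discrete parameters trivial on $\SL_2(\C)$.
Let $m\ge2$. Take irreducible symplectic representations $\rho_0$ and $\rho_1$ of $W_F$, with $\rho_0$ tame of dimension $2m-2$ and $\rho_1$ wildly ramified of dimension $2$. (Both can be induced from characters of unramified extensions.)
Put $\rho=\rho_0\oplus\rho_1$. Then $\phi=(\rho,\rho)$ is a cuspidal parameter with values in $H=\Sp_{2m}(\C)\times\Sp_{2m}(\C)$.
Let $r_1$, $r_2$ be the standard representations of the two factors, and let $r_3=r_1\otimes r_2$, which is irreducible.
We have $s(r_1)=s(r_2)=\sw(\rho_1)/2m>0$. Since $\rho\otimes\rho$ contains $\rho_0\otimes\rho_1$ twice,
\[
s(r_3)\ge\frac{2(2m-2)\sw(\rho_1)}{(2m)^2}=\Big(1-\frac1m\Big)\big(s(r_1)+s(r_2)\big).
\]
For $m\ge3$ this exceeds $\max(s(r_1),s(r_2))$, and the factor $1-1/m$ tends to $1$.

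\end{document}
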